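\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rr}{{\bf r}}

\begin{document}

\title{Universal anomalous scaling of a passive scalar field near the compressibility threshold of an anisotropic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anomalous scaling of a passive tracer is studied in the Kraichnan model with a compressible velocity field of H\"older exponent $\varepsilon$ and arbitrary anisotropy. No expansion in $\varepsilon$, in $1/d$ or in the anisotropy parameters is made. The small parameter is the distance $D$ to the threshold at which fluid particles begin to coalesce. It is proved that near the threshold, on the side of the direct cascade, the structure function of each even order $N$ obeys a power law with the exponent $\zeta_N=2-2\varepsilon+(\lambda_N-1)D+o(D)$. The coefficients $\lambda_N$ are algebraic numbers given by an explicit recursion; for example, $\lambda_4=(1+\sqrt7)/2$. They do not depend on the space dimension, on $\varepsilon$ or on the anisotropy. To this order, anisotropy and compressibility act on all the exponents through the single number $D$, which is determined by the two-particle problem.
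\end{abstract}

\section*{Introduction}

In Kraichnan's model \cite{Kra} a scalar is carried by a Gaussian velocity field which is white in time and has H\"older exponent $\varepsilon$ in space. The structure functions of the scalar scale anomalously because they are dominated by zero modes of the operators which govern the motion of several particles. These modes were found by expansions in $\varepsilon$, in $1/d$ and about $\varepsilon=1$ \cite{ZM,BGK}; see the review \cite{FGV}.

In \cite{AAV} the $\varepsilon$ expansion was made systematic by the renormalization group and the operator product expansion. Compressibility was treated to order $\varepsilon^2$ in \cite{AA,AH} and numerically in \cite{CLM}. Strong uniaxial anisotropy was treated to order $\varepsilon$ in \cite{AAHN}. The two effects were combined by Jur\v{c}i\v{s}inov\'a, Jur\v{c}i\v{s}in, Remeck\'y and Scholtz \cite{J1,J2}. In \cite{J2} it was found, to first order in $\varepsilon$ and for the operators of third order, that compressibility lowers the critical dimensions, which depend on all the parameters of the flow. Rigorous results include the second-order theory of the isotropic compressible model \cite{DGP} and the leading anomalous exponents for a steady incompressible flow with a small scaling exponent \cite{AZ}.

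The $\varepsilon$ expansion does not reach the region where compressibility matters most. Gaw\k{e}dzki and Vergassola \cite{GV} showed that in the isotropic model with $4\varepsilon^2>d$ there is a threshold of compressibility beyond which trajectories coalesce and the cascade is reversed; see also \cite{LR,EV}. They solved the coalescing phase, where all structure functions reduce to a two-particle problem. On the side of the direct cascade there is no such reduction. To our knowledge, the higher exponents have not been calculated near the threshold on this side, even for isotropic flows.

Here we calculate them for all even orders and arbitrary anisotropy. Near the threshold, particles travel in tight clusters which occasionally split. Splitting rates of this kind are free parameters in the sticky flows of Howitt and Warren \cite{HW}, from whom we take their representation by a measure. In the present model scale invariance turns out to determine the rates uniquely. We first construct the scaling regime, then isolate its leading zero modes, and finally calculate their exponents and show that they govern the structure functions.

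\section*{Formulation of the model}

The tracer obeys the Stratonovich equation
\begin{equation}
\partial_t\theta+({\bf v}\cdot\partial)\theta=\nu\triangle\theta+f \label{eq}
\end{equation}
in dimension $d\ge2$. The source $f$ is centered Gaussian with correlator $\delta(t-t')\chi({\bf x}-{\bf x}')$, where $\chi\not\equiv0$ is smooth and decays at infinity. The velocity is an independent centered Gaussian field with
\begin{equation}
\langle v_a(t,\rr)v_b(t',0)\rangle=\delta(t-t')\int\frac{d^dk}{(2\pi)^d}\,\frac{R_{ab}({\bf k}/k)\,e^{i{\bf k}\cdot\rr}}{(k^2+m^2)^{d/2+\varepsilon}},\qquad 0<\varepsilon<1 .
\end{equation}
Here $R({\bf e})$ is any smooth, even, real symmetric, nonnegative matrix function on the unit sphere whose average is positive definite. The uniaxial model of \cite{J2} is
\begin{equation}
R=\left[1+\alpha_1({\bf n}\cdot{\bf e})^2\right]\Lambda+\alpha_2\,(\Lambda{\bf n})\otimes(\Lambda{\bf n}),\qquad \Lambda=1+(\alpha-1)\,{\bf e}\otimes{\bf e}. \label{uni}
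\end{equation}
It is admissible for $\alpha>0$, $\alpha_{1,2}>-1$ and $1+\alpha_1+\alpha\alpha_2>0$.

We take $m\to0$ and then $\nu\to0$, and consider
\[
S_N(\rr)=\langle[\theta(\rr)-\theta(0)]^N\rangle
\]
in two settings. Either $\theta$ starts from zero and is observed at a fixed time $t_0$, or a damping $-\theta/t_0$ is added to the right side of (\ref{eq}) and $\theta$ is stationary. Put $b(s)=1_{s<t_0}$ in the first case and $b(s)=e^{-2s/t_0}$ in the second. Odd correlation functions vanish, and even ones have the standard representation \cite{FGV}
\begin{equation}
G_N(x)=\E_x\sum_{\rm pairings}\ \prod_{\{i,j\}}\int_0^\infty b(s)\,\chi(X_{ij}(s))\,ds . \label{wick}
\end{equation}
Configurations $x=({\bf x}_1,\dots,{\bf x}_N)$ are taken modulo translations, with $x_{ij}={\bf x}_i-{\bf x}_j$ and $|x|^2=\sum_{i<j}|x_{ij}|^2$. Thus $x=0$ means that all particles coincide. The diffusion $X$ has generator $M+\nu\sum_i\triangle_i$, where
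\begin{equation}
M=-\sum_{i<j}K_{ab}(x_{ij})\,\partial_{ia}\partial_{jb},\qquad K(\rr)={\rm const}\int R({\bf e})\,|{\bf e}\cdot\rr|^{2\varepsilon}d{\bf e}.
\end{equation}
Its semigroup is denoted by $P_t$. Any subset of the particles performs the diffusion of the same kind. For a pair, $M=K_{ab}(\rr)\partial_a\partial_b$.

We write $\Gamma(u)=\frac12M(u^2)-uMu$. This quadratic form in $\partial u$ is positive definite when the particles are distinct. Indeed, if $\sum_j{\bf c}_j\cdot{\bf v}({\bf x}_j)$ has zero variance, then $R({\bf e})\sum_j{\bf c}_je^{ik{\bf e}\cdot{\bf x}_j}=0$ for all $k$ and ${\bf e}$. For almost every ${\bf e}$ the numbers ${\bf e}\cdot{\bf x}_j$ are distinct, so $R({\bf e}){\bf c}_j=0$, and hence ${\bf c}_j=0$.

Put $\gamma=2-2\varepsilon$. For a pair, $M(r^s\varphi(\hat\rr))=r^{s-\gamma}{\cal A}_s\varphi$, where ${\cal A}_s$ is an elliptic operator on the sphere. Let $\mu(s)$ be its principal eigenvalue, $\varphi_s>0$ the eigenfunction, and $H_s=r^s\varphi_s$. For $g=(H_sH_{s'})^{1/2}$ one has
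\[
\frac{Mg}{g}=\frac{MH_s}{2H_s}+\frac{MH_{s'}}{2H_{s'}}-\frac14\Gamma\Big(\ln\frac{H_s}{H_{s'}}\Big),
\]
so $\mu$ is strictly convex. Also $\mu(0)=0$, and $\mu(1)>0$ because $Mr>0$. Hence $\mu$ has at most one positive zero $\sigma$, and $\sigma<1$, $\mu'(\sigma)>0$. We define
\begin{equation}
D=\gamma-\sigma
\end{equation}
and call $(\varepsilon,R)$ a \emph{threshold point} if $D=0$.

For (\ref{uni}) with $\alpha_1=\alpha_2=0$, the eigenfunction $\varphi_s$ is constant and
\begin{equation}
D=\frac{d(d-1)-(4\varepsilon^2-d)\alpha}{d-1+(1+2\varepsilon)\alpha}. \label{Diso}
\end{equation}
This is the correlation dimension of the particle distribution, and $D=0$ is the transition of \cite{GV}.

Threshold points also exist at strong anisotropy. The sign of $Mr^\gamma$ is that of ${\rm tr}K-2\varepsilon\,\hat\rr\cdot K\hat\rr$. For $\alpha_2=0$, $\alpha\to\infty$ and $\varepsilon\to1$, angular integration shows that this is a negative multiple of
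\[
1+\alpha_1({\bf n}\cdot\hat\rr)^2\quad(d=2),\qquad 7+\alpha_1[10({\bf n}\cdot\hat\rr)^2-1]\quad(d=3).
\]
So $\mu(\gamma)<0$ for large $\alpha$ and $\varepsilon$ near $1$, for every $\alpha_1>-1$ if $d=2$ and for $-7/9<\alpha_1<7$ if $d=3$. Since $\mu(\gamma)>0$ for $\varepsilon\le1/2$, a threshold lies in between.

The following statement is proved in the next three sections.

\medskip\noindent
\emph{Fix a threshold point $(\varepsilon_0,R_0)$, an even $N\ge2$, and $\chi$, $b$ as above. For all $(\varepsilon,R)$ with $D>0$ which are close enough to $(\varepsilon_0,R_0)$, with $R$ close in $C^\infty$,
\begin{equation}
S_N(\rr)=A_N(\hat\rr)\,r^{\zeta_N}\left[1+O(r^\eta)\right],\qquad r\to0, \label{main1}
\end{equation}
with a continuous amplitude $A_N>0$ and some $\eta>0$. The exponent does not depend on $\chi$ or $b$. As $(\varepsilon,R)\to(\varepsilon_0,R_0)$,
\begin{equation}
\zeta_N=2-2\varepsilon+(\lambda_N-1)D+o(D). \label{main2}
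\end{equation}
Here $\lambda_2=1$, and the numbers $\lambda_N\ge1$ are determined successively by}
\begin{equation}
\begin{aligned}
\lambda_N&=\frac12\sum_{k=2}^{N-1}(-1)^k\binom Nk\lambda_k &&(N\ {\rm odd}),\\
\lambda_N(\lambda_N-1)&=-\frac12\sum_{k=2}^{N-1}(-1)^k\binom Nk\lambda_k^2 &&(N\ {\rm even}).
\end{aligned}\label{rec}
\end{equation}

\section*{Scaling regime of the model near the threshold}

Consider any sequence of parameters with $D>0$ which tends to the threshold point. It suffices to prove the statement along a subsequence. The index $n$ of the sequence is suppressed and is taken large. Quantities at the threshold carry the label $0$. Constants $C$, and those implied by $\asymp$, do not depend on $n$ unless stated otherwise. The number $\eta>0$ may be decreased finitely many times.

\paragraph{Functions of a pair.}
Put $\kappa=\mu(\gamma)$, so that $\kappa\asymp D$. It is the only eigenvalue of ${\cal A}_\gamma$ near zero. Therefore $\kappa{\cal A}_\gamma^{-1}1$ tends to a positive multiple of the principal eigenfunction. Define the even positive functions
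\begin{equation}
h=r^\gamma\kappa{\cal A}_\gamma^{-1}1,\qquad h_*=H_\sigma;\qquad Mh=\kappa,\quad Mh_*=0\quad(r\ne0).
\end{equation}
With a suitable normalization of $h_*$ they have a common limit $h^0$. Moreover, $h\asymp\Gamma(h)\asymp r^\gamma$ and $\Gamma(h_*)\asymp h_*^{2-\gamma/\sigma}$. We abbreviate $h_{ij}=h(x_{ij})$.

Let $\tau_0$ be the time at which the pair diffusion $\rr_t$ with generator $M$ reaches zero. Until then $h_*(\rr_t)$ is a time-changed Brownian motion $B$, and $\tau_0\asymp\int B_s^{\gamma/\sigma-2}ds$, integrated up to the first zero of $B$. This integral is a Bessel hitting time \cite{RY}. It is distributed as ${\rm const}\cdot h_*(\rr)^{\gamma/\sigma}$ divided by a gamma variable of parameter $\sigma/\gamma$. Thus, also at the threshold,
\begin{equation}
\Prob_\rr(\tau_0>t)\le C(r^\gamma/t)^{\sigma/\gamma}. \label{hit}
\end{equation}

\paragraph{Dependence on the initial positions.}
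Let $w(x)=\exp[(1+|x|^2)^{\gamma_0/8}]$ and $\|u\|=\sup|u|/w$. For $\nu\le1$ the generator applied to $w^q$ is at most $C_qw^q$. Hence $P_tw^q\le C_qw^q$ for $t\le1$, and the same holds for any fixed dilate of $w$. This gives the uniform integrability used below.

For $\nu>0$ the martingale problem is well posed \cite{SV}. Suppose that $x$ and $y$ differ in the position of one particle. Run both versions of that particle in the same flow with the same molecular noise. Their separation has generator $M$, and at time $\tau_0$ the two configurations coincide. The strong Markov property and (\ref{hit}), applied to one particle at a time, bound the total variation distance:
\begin{equation}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm TV}\le C(|x-y|^\gamma/t)^{\sigma/\gamma}. \label{tv}
\end{equation}
With $\beta=0.9\gamma_0$, H\"older's inequality then gives, locally uniformly in $t>0$,
\begin{equation}
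|P_tu(x)-P_tu(y)|\le C\|u\|\,|x-y|^\beta\,[w(x)+w(y)]. \label{hol}
\end{equation}

\paragraph{The limit $\nu\to0$.}
In this paragraph $n$ is fixed. By tightness and (\ref{tv}), limit points exist. They are consistent strong Markov processes which solve the martingale problem for $M$ and satisfy (\ref{tv}), (\ref{hol}). We show that there is only one.

First, in every limit
\begin{equation}
h(\rr_t)-\kappa t\quad\mbox{is a martingale}. \label{mart}
\end{equation}
Take $\nu=1$ and $s\in(\sigma,\gamma)$. For $r\ge r_1$ with $r_1$ large, $(M+2\triangle)H_s\ge cr^{s-\gamma}$ with $c>0$. Choose $r_2>r_1$ and $a_1,a_2>0$ so that $a_1+a_2r^2$ exceeds $H_s$ at $r=r_1$ and is below it at $r=r_2$. Let $g$ be this quadratic function for $r<r_1$, $H_s$ for $r>r_2$, and their maximum in between. Then $(M+2\triangle)g\ge c'(1+r)^{s-\gamma}$, the kink giving a nonnegative term in Tanaka's formula.

If $\tilde h$ is $h$ smoothed near zero, then $|(M+2\triangle)\tilde h-\kappa|\le C(1+r)^{\gamma-2}$. For large $C'$, therefore, $(\tilde h\pm C'g)(\rr_t)-\kappa t$ is a submartingale for the upper sign and a supermartingale for the lower. For general $\nu$ the same holds with $l^\gamma(\tilde h\pm C'g)(\rr/l)$, where $l=\nu^{1/(2\varepsilon)}$. Both functions tend to $h$, which proves (\ref{mart}).

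The local times $L_t^a$ of $h(\rr_t)$ satisfy $\int_0^\infty L^a_t\,da/a\le Ct$, because $\Gamma(h)\asymp h$. By right continuity $L^0_t=0$. Since $L_t^0=2\kappa\int_0^t1_{\rr_s=0}\,ds$ \cite[Ch.~VI]{RY}, the pair spends no time at zero.

Let $\tau$ be the exit time from $\{h<\rho\}$, so that $\E\tau\le\rho/\kappa$. Put $u(\rr)=\E_\rr\int_0^\tau g(\rr_s)ds$, where $g$ is now any continuous function vanishing near zero. Near zero, $Mu=0$ and $|u-u(0)|\le Ch_*$.

The bounded ratio $z=(u-u(0))/h_*$ solves a scale-invariant elliptic equation with no zeroth-order term. It has a limit at zero, by the argument of \cite{GS}. Namely, Harnack's inequality makes $z-\liminf z$ small on a sequence of shrinking spheres, and the maximum principle makes it small between them. The limit is zero, since $u(0)$ is an average of $u$ over each small surface $h_*={\rm const}$.

For two limit processes, the functions $u$ differ by ${\rm const}\cdot\Prob_\rr(\tau_0<\tau)$. But $\Prob_\rr(\tau<\tau_0)\asymp h_*(\rr)$, so the constant vanishes. The Green operators of all the sets $\{h<\rho\}$ therefore agree, and so do the two pair processes.

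For $N$ particles we use the fact, exploited in \cite{LR}, that pairs control mean square differences. With cutoffs on the velocity, particles are independent given ${\bf v}$. Let $\sum_j{\bf k}_j=0$ and $u=\exp(i\sum_j{\bf k}_j\cdot{\bf x}_j)$. Replacing $\nu$ by $\nu'$ in one conditional factor at a time gives
\[
|P_t^\nu u-P_t^{\nu'}u|\le\sum_j\left[\Phi_{2\nu}({\bf k}_j)-2\Phi_{\nu+\nu'}({\bf k}_j)+\Phi_{2\nu'}({\bf k}_j)\right]^{1/2}.
\]
Here $\Phi_a({\bf k})=\E_0\cos({\bf k}\cdot\rr_t)$ for the pair generator $M+a\triangle$. The inequality survives removal of the cutoffs, and its right side vanishes as $\nu,\nu'\to0$.

The limit thus exists for every $N$, and (\ref{wick}) passes to it. From now on $\nu=0$. A dilation only changes $\nu$, so the limit is scale invariant:
\begin{equation}
P_t[u(a\,\cdot)](x)=(P_{a^\gamma t}u)(ax). \label{scale}
\end{equation}

\paragraph{The limit $D\to0$.}
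In any limit point as $n\to\infty$, each $h^0_{ij}$ is a nonnegative martingale by (\ref{mart}). Particles which meet therefore stay together. Between meetings the coefficients are smooth and nondegenerate, so the limit is unique. We call it the coalescing process and denote its semigroup by $P_t^0$.

We shall need bounds which keep the small factor $\kappa$. For a pair started at zero,
\begin{equation}
\E_0\,h(\rr_t)^p\le C_p\,\kappa\,t^p\qquad(p>0). \label{mom}
\end{equation}
For integer $p$ this follows by induction from (\ref{mart}) and It\^o's formula. By (\ref{scale}) it is enough to consider $t=1$, so it follows for all $p\ge1$. For $p<1$, the inequality $Mh^{1+p}\ge c_ph^p$ and scaling give $\E_0h(\rr_1)^p\le C_p\E_0h(\rr_1)^{1+p}$.

Fix a partition of the particles, and let $J$ be the sum of $h_{ij}$ over pairs in a common block. Let $\psi\ge0$ be smooth, with $M\psi$ and $\Gamma(\psi)$ bounded. The covariation rate of $J$ and $\psi$ is at most $C_\psi J^{1/2}$. The product rule and (\ref{mom}) give, for $J(x)=0$ and $t\le1$,
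\begin{equation}
\E_x[(J\psi)(X_t)]\le C\kappa t\,[\psi(x)+C_\psi t^{1/2}]. \label{prod}
\end{equation}

Call a sequence of functions $g$ \emph{regular} if, uniformly in $n$,
\begin{equation}
|g(x)-g(y)|\le C|x-y|^\beta(1+|x|+|y|)^{\gamma_0/5}. \label{reg}
\end{equation}
The functions $h$, $h_*$ and $h^0$ are regular. \emph{If a regular sequence vanishes on $\{J=0\}$ and tends to zero locally uniformly, then}
\begin{equation}
\E_x|g(X_t)|=o(\kappa)(1+|x|)\quad\mbox{\emph{uniformly for }}J(x)=0,\ t\le1. \label{negl}
\end{equation}
To see this, take $\psi=(1+|x|^2)^{\gamma/4}$, which is allowed in (\ref{prod}). Then $|g|\le o(1)(J^{3/4}+J)\psi^{1/2}$. This follows from (\ref{reg}) where $J$ is small or $|x|$ is large, and from uniform convergence elsewhere. By the Schwarz inequality, the expectation of $(J^{3/4}+J)\psi^{1/2}$ is at most
\[
(\E J\psi)^{1/2}\,[\E(J^{1/4}+J^{1/2})^2]^{1/2}\le C\kappa\,\psi(x)^{1/2}.
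\]

\section*{Zero modes near the threshold}

Let ${\cal E}_N$ be the Banach space of continuous functions with $u(0)=0$ and $u/w\to0$ at infinity. When an operator is regarded as acting on ${\cal E}_N$, the value of the result at $0$ is subtracted. By (\ref{scale}), the operators
\begin{equation}
T_au(x)=(P_{1-a^\gamma}u)(ax),\qquad0<a\le1,
\end{equation}
satisfy $T_aT_{a'}=T_{aa'}$. Put $T=T_{1/2}$. By (\ref{hol}), and since $w(x/2)/w(x)\to0$ at infinity, the images of the unit ball under $T$ lie in one compact set for all $n$. Convergence of the processes then implies that $T\to T^0$ strongly.

A \emph{split} is a division of the particles into two nonempty sets $A$ and $B$, without regard to their order. A function of splits is written $F(A)=F(B)$. We denote by $u|_A(\rr)$ the value of $u$ when the particles of $A$ are at $\rr$ and the others are at the origin.

\paragraph{Survival of three particles.}
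In the coalescing process, if all three $h^0_{ij}$ are initially at most $\rho$, then
\begin{equation}
\Prob(\mbox{the three particles are distinct at time }t)\le C(\rho/t)^{1+\eta}. \label{three}
\end{equation}
Indeed, for $W=(h^0_{12}h^0_{13}h^0_{23})^p$ one has
\[
MW/W=p^2\,\Gamma\Big(\sum\ln h^0_{ij}\Big)-p\sum\Gamma(\ln h^0_{ij}).
\]
The ratio $\Gamma(\sum\ln h^0_{ij})/\sum\Gamma(\ln h^0_{ij})$ depends only on the shape and orientation of the triangle. It is less than $3$, because $\Gamma$ is positive definite and the three gradients differ. It tends to $1$ when one side shrinks, because $\Gamma(\ln h^0)\asymp1/h^0$. Its supremum is thus less than $3$, and $W$ is a supermartingale for some $p>1/3$.

Let $y$ be the smallest of the $h^0_{ij}$ at time $t/2$. Then $\Prob(y>\vartheta t)\le(\rho/\vartheta t)^{3p}$ for any $\vartheta>0$. By (\ref{hit}), $\Prob(y>0)\le C\rho/t$. If $y\le\vartheta t$, the closest pair survives until time $t$ with probability at most $C\vartheta$. Taking $\vartheta=(\rho/t)^\eta$ with $3p(1-\eta)\ge1+\eta$ proves (\ref{three}).

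\paragraph{The spectrum at the threshold.}
On ${\cal E}_2$ the compact operator $T^0$ maps each nonzero $u\ge0$ to a function which is positive for all $\rr\ne0$. For such operators the Jentzsch--Perron theorem \cite[\S V.5]{Sch} states that the spectral radius is an algebraically simple eigenvalue, that it has a strictly positive left eigenvector, and that all other eigenvalues have smaller modulus. Since $T^0h^0=2^{-\gamma_0}h^0$, this eigenvalue is $2^{-\gamma_0}$.

Let ${\cal E}'\subset{\cal E}_N$ consist of the functions with all $u|_A=0$. It is invariant under $T^0$. By (\ref{three}) and H\"older's inequality, the spectral radius on ${\cal E}'$ is less than $2^{-\gamma_0}$. By Tietze's extension theorem, ${\cal E}_N/{\cal E}'$ is a direct sum of pair spaces with dilated weights, one for each split.

The dominant eigenvalue on ${\cal E}_N$ is therefore $2^{-\gamma_0}$. It is semisimple, of multiplicity $2^{N-1}-1$. Its eigenspace $V_N^0$ contains, for each function $F$ of splits, exactly one element $u^0_F$ with
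\begin{equation}
u_F^0|_A=F(A)\,h^0 .
\end{equation}
We call $F$ its \emph{data}. If $F\ge0$, then $|u_F^0|-u_F^0\in{\cal E}'$, and so
\begin{equation}
u_F^0=\lim_{k\to\infty}(2^{\gamma_0}T^0)^k|u^0_F|\ge0 . \label{pos}
\end{equation}

\paragraph{The modes for $D>0$.}
We use the following theorem on collectively compact approximation \cite[Ch.~4]{Ans}. Suppose that $T\to T^0$ strongly and that all images of the unit ball lie in one compact set. Then the spectrum of $T$ eventually lies in any given neighborhood of that of $T^0$. Outside this neighborhood the resolvents are uniformly bounded and converge strongly. The spectral projector for a small circle around a nonzero eigenvalue of $T^0$ eventually has the same rank as its limit.

Let $\Pi$ be this projector for $2^{-\gamma_0}$, and let $V_N$ be its range. The map $F\mapsto u_F=\Pi u_F^0$ is an isomorphism onto $V_N$, and $u_F\to u_F^0$. The projectors commute with all $T_a$, with permutations, and with the addition of a particle on which a function does not depend. With $\eta'=\gamma_0^2/10$, contour integration gives
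\begin{equation}
\|T_a(1-\Pi)\|\le Ca^{\gamma(1+\eta)},\quad\|T_a\|\le Ca^{\gamma_0-\eta'},\quad\|(T_a|_{V_N})^{-1}\|\le Ca^{-\gamma_0-\eta'}. \label{gap}
\end{equation}

Let $u\in V_N$. Write $u=Tu'$ with $u'\in V_N$. Then (\ref{hol}) and the bound $\E|X_s-x|^2\le Cs(1+|x|)^2$ give $\|(P_s-1)u\|\le Cs^{\beta/2}\|u\|$ for $s\le1$. In ${\cal E}_N$ we have, by (\ref{scale}),
\[
(P_s-1)u=T_a(P_{a^\gamma s}-1)T_a^{-1}u=O(a^{\gamma\beta/2-2\eta'}).
\]
The exponent is positive, so letting $a\to0$ shows that $P_su-u$ is a constant. Consequently there is a linear functional $c$ on $V_N$ such that
\begin{equation}
\E_xu(X_t)=u(x)+t\,c(u),\qquad T_au=u(a\,\cdot),\qquad c(T_au)=a^\gamma c(u). \label{zero}
\end{equation}
The same holds in $V_N^0$ with $c=0$, and the elements of $V_N^0$ are homogeneous of degree $\gamma_0$.

Rescaling (\ref{hol}) with the last bound in (\ref{gap}) shows that bounded sequences in $V_N$ are regular. Finally, $(P_1g)(ay)=P_1T_ag(y)$. Taking $|y|=1$ and using (\ref{gap}), (\ref{zero}), we obtain a form of the zero-mode expansion of \cite{BGK} which is uniform in $n$:
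\begin{equation}
P_1g(x)-P_1g(0)=\Pi g(x)+O\big(\|g\|\,|x|^{\gamma(1+\eta)}\big),\qquad g\in{\cal E}_N,\quad|x|\le1. \label{expn}
\end{equation}

\paragraph{Behavior near two clusters.}
Let $U\in V_N$ be the mode $u_F$ with $F\equiv1$. Let $U^A$ be the corresponding mode of the particles in a set $A$, with $U^A=0$ if $|A|=1$. Comparing data, we see that $U^0=h^0$ for two particles and $U^0=\frac12(h^0_{12}+h^0_{13}+h^0_{23})$ for three.

Fix a split $A,B$ and particles $i\in A$, $j\in B$. Let $J$ refer to this split, and put
\begin{equation}
Y(x)=U(x)-U|_A(x_{ij})-\tfrac12U^A(x)-\tfrac12U^B(x). \label{Y}
\end{equation}
The limits $Y^0$ and $J^0$ belong to $V_N^0$. Both have zero data at the split $A,B$, and the data of $J^0$ at all other splits are at least $1$. Hence $|Y^0|\le CJ^0$ by (\ref{pos}). We claim that, uniformly,
\begin{equation}
Y^0=o(J^0)\quad\mbox{as}\quad J^0/h^0_{ij}\to0 . \label{Ysmall}
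\end{equation}

Suppose first that $B$ occupies one point and $A$ at most two points, $A'\ni i$ and $A''$. On such configurations $U^0$ is the three-particle mode, so $Y^0=\frac12(h^0_{A''B}-h^0_{A'B})$. If $h^0_{ij}\ge1/2$, this is at most $C(J^0)^{1/\gamma_0}$ in modulus. Therefore $|Y^0|\le C(J^0)^p$ with $p=\min(2,1/\gamma_0)>1$. The same holds with $A$ and $B$ exchanged.

For a general configuration, scale so that $h^0_{ij}=1$, and let $J^0=\rho$. Run the coalescing process for the time $t=L\rho$, with $L$ large and fixed. Then $Y^0(x)=\E Y^0(X_t)$ and $\E J^0(X_t)^2\le CL\rho^2$. Let $\Omega$ be the event that $X_t$ is not of the kind just considered. We show that
\[
\limsup_{\rho\to0}\Prob(\Omega)\le CL^{-1-\eta}.
\]
For fixed $c_0>0$, the probability of leaving $\{J^0<c_0,\ h^0_{ij}>1/2\}$ by time $t$ tends to zero. Three distinct points inside $A$, or inside $B$, are covered by (\ref{three}).

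It remains to treat a pair in $A$ and a pair in $B$ which both survive. The covariance of their velocity differences is a mixed second difference of $K$ at a distance bounded below. The correlation coefficient of their two martingales $h^0$ is therefore at most $CJ^0$ in modulus, and this is below $1/3$ for small $c_0$. The product of these martingales, raised to the power $3/4$, is then a supermartingale until the region is left. The proof of (\ref{three}) applies with $3/2$ in place of $3p$.

Using the Schwarz inequality on $\Omega$, we get
\[
|Y^0(x)|\le C(L\rho^2)^{p/2}+C\rho\,[L\,\Prob(\Omega)]^{1/2}.
\]
Dividing by $\rho$, and letting $\rho\to0$ and then $L\to\infty$, proves (\ref{Ysmall}).

\section*{Anomalous exponents and their dependence on anisotropy and compressibility}

\paragraph{Splitting rates.}
We have $c(u_F)=\E_0u_F(X_1)=\E_0u^0_F(X_1)+o(\kappa)$ by (\ref{negl}), and this is $O(\kappa)$ by (\ref{mom}). Along a subsequence, for all $N$,
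\begin{equation}
\frac{c(u_F)}\kappa\to\sum_{\rm splits}\omega_{|A|,|B|}F(A),\qquad\omega_{k,l}=\omega_{l,k}\ge0, \label{omega}
\end{equation}
where positivity follows from (\ref{pos}). The same limit holds for any sequence in $V_N$ which tends to $u_F^0$. Since $h\in V_2$ and $c(h)=\kappa$, we have $\omega_{1,1}=1$. Adding a particle gives $\omega_{k,l}=\omega_{k+1,l}+\omega_{k,l+1}$.

As in \cite{HW}, Hausdorff's moment theorem yields a probability measure $\varrho$ on $[0,1]$, symmetric about $1/2$, with $\omega_{k,l}=\int q^{k-1}(1-q)^{l-1}\varrho(dq)$. For polynomials vanishing at $0$ and $1$, write $[\![g]\!]=\int\frac{g(q)}{q(1-q)}\varrho(dq)$. We now \emph{define} $\lambda_0=\lambda_1=0$ and
\begin{equation}
\lambda_N=\lim\frac{c(U)}\kappa=\tfrac12[\![1-q^N-(1-q)^N]\!]=[\![q-q^N]\!]. \label{lam}
\end{equation}
Clearly $\lambda_N\ge\lambda_2=1$ for $N\ge2$. We shall show that these numbers satisfy (\ref{rec}).

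\paragraph{Dilations to first order in $D$.}
Fix a split and put
\[
p_A=\lambda_N-\tfrac12(\lambda_{|A|}+\lambda_{|B|}),\qquad z=U|_A-p_Ah-(1-p_A)h_* .
\]
The sequence $z$ is regular and tends to zero. We prove that for $s=1-2^{-\gamma}$,
\begin{equation}
|P_sz(\rr)-z(\rr)|=o(\kappa)(1+r)\quad\mbox{uniformly in }\rr. \label{zz}
\end{equation}

Start with $A$ at $\rr$ and $B$ at the origin. By (\ref{zero}), (\ref{Y}) and (\ref{mart}), for $t\le1$,
\[
P_tz-z=-\E Y(X_t)-(1-p_A)(P_th_*-h_*)+o(\kappa).
\]
Fix a small $\vartheta>0$. Let $\psi$ be a smooth cutoff equal to $1$ for $|x_{ij}|\le\vartheta/2$ and to $0$ for $|x_{ij}|\ge\vartheta$. By (\ref{Ysmall}),
\[
|Y^0|\le\vartheta J^0+C_\vartheta(J^0)^2+CJ^0\psi .
\]
The differences $Y-Y^0$ and $J-J^0$ satisfy (\ref{negl}), so $\E|Y(X_t)|$ is controlled by (\ref{mom}) and (\ref{prod}). Also, $h_*$ is a martingale until $\tau_0$, which gives
\[
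0\le P_th_*-h_*\le\Prob_\rr(\tau_0<t)\sup_{t'\le t}P_{t'}h_*(0)\le C\kappa t^{\sigma/\gamma}(1_{r<\vartheta}+C_\vartheta t).
\]

Let $Q_t$ be the pair semigroup stopped at zero. By (\ref{negl}), $\sup_{t\le1}|P_tz(0)|=o(\kappa)$, so $Q_tz=P_tz+o(\kappa)$ uniformly. Furthermore, $Q_tz-z$ vanishes at zero. Combining these facts,
\begin{equation}
\kappa^{-1}|Q_tz-z|\le Ct\,(\vartheta+1_{0<r<\vartheta})+C_\vartheta t^{3/2}+o(1)(1+r). \label{step}
\end{equation}

Take $t=s/L$ with $L$ an integer, and write $Q_sz-z=\sum_{k<L}Q_{kt}(Q_tz-z)$. By the strong Markov property and (\ref{hit}),
\[
t\sum_{k<L}Q_{kt}1_{0<r<\vartheta}\le t+\sup_{r\le\vartheta}\E_\rr\min(\tau_0,1)\le t+C\vartheta^{\gamma/2}.
\]
Sum (\ref{step}) and let $n\to\infty$, $L\to\infty$, $\vartheta\to0$, in this order. This proves (\ref{zz}).

The space $V_2$ is spanned by $h$, so on ${\cal E}_2$ we can write $\Pi g=\ell(g)h$. The functionals $\ell$ are uniformly bounded, $\ell T=2^{-\gamma}\ell$, and $\ell(h_*)\to1$. By (\ref{zz}), $Tz=z(\cdot/2)+o(\kappa)$ in ${\cal E}_2$. Hence $\ell\big(2^\gamma z(\cdot/2)-z\big)=o(\kappa)$.

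Introduce
\[
U'=\frac{2^\gamma U(\cdot/2)-U}{D\ln2}\in V_N .
\]
Since $h$ and $h_*$ have degrees $\gamma$ and $\gamma-D$, and $\kappa\asymp D$, the last relation says that $\ell(U'|_A)\to1-p_A$. The linear map $F\mapsto(\ell(u_F|_A))_A$ tends to the identity. Therefore
\begin{equation}
U'\to u^0_{F'},\qquad F'(A)=1-\lambda_N+\tfrac12(\lambda_{|A|}+\lambda_{|B|}). \label{key}
\end{equation}

\paragraph{Determination of the coefficients.}
The last identity in (\ref{zero}) gives $c(U')=0$ exactly. With (\ref{omega}) and (\ref{key}), this becomes
\begin{equation}
2\lambda_N(\lambda_N-1)=[\![B_N]\!],\qquad B_N(q)=\sum_{k=1}^{N-1}\binom Nkq^k(1-q)^{N-k}\lambda_k . \label{self}
\end{equation}
The binomial formula, (\ref{lam}) and the symmetry of $\varrho$ give
\begin{equation}
\sum_{k=1}^N(-1)^k\binom Nk\lambda_k=[\![(1-q)-(1-q)^N]\!]=\lambda_N . \label{lin}
\end{equation}
Thus the $k$th forward difference of the sequence $\lambda$ at zero is $(-1)^k\lambda_k$. Expanding the Bernstein polynomial in powers of $q$, we find
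\[
B_N(q)=\sum_{k=1}^N(-1)^k\binom Nk\lambda_kq^k-\lambda_Nq^N .
\]
Since $B_N(1)=0$, each $q^k$ may be replaced by $q^k-q$. Then (\ref{self}) reads
\begin{equation}
\sum_{k=1}^N(-1)^k\binom Nk\lambda_k^2=2\lambda_N-\lambda_N^2 . \label{quad}
\end{equation}
Equation (\ref{lin}) for odd $N$ and equation (\ref{quad}) for even $N$ are the recursion (\ref{rec}). With $\lambda_N\ge1$ it has only one solution, so the limit does not depend on the subsequence or on the threshold point.

\paragraph{The exponent.}
Let $N$ be even, and put ${\cal S}u=\sum_A(-1)^{|A|}u|_A$, summed over all subsets of the particles. Then $S_N={\cal S}G_N$. The operator ${\cal S}$ annihilates every function which does not depend on one of the particles.

Describe a split by signs $s_i=\pm1$. The functions $1-\prod_{i\in I}s_i$, with $I$ nonempty and of even size, form a basis of the data. All but one of them give modes $u_F$ of fewer than $N$ particles. On the other hand, ${\cal S}U\to-2h^0\ne0$. So ${\cal S}V_N$ is one-dimensional. It is invariant under dilations, and therefore consists of homogeneous functions of one degree. We call this degree $\zeta_N$; it does not involve $\chi$ or $b$.

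By the definition of $U'$,
\[
{\cal S}U'=\frac{2^{\gamma-\zeta_N}-1}{D\ln2}\,{\cal S}U .
\]
For even $N$, (\ref{lin}) gives $\sum_{k=1}^{N-1}(-1)^k\binom Nk\lambda_k=0$. Hence (\ref{key}) implies ${\cal S}U'\to-2(1-\lambda_N)h^0$. It follows that $(\gamma-\zeta_N)/D\to1-\lambda_N$, which is (\ref{main2}).

\paragraph{The structure functions.}
It remains to show that this mode dominates $S_N$ and has a nonzero amplitude. Apply the Markov property at the earliest of the times in (\ref{wick}):
\[
G_N=\int_0^\infty b(s)P_sg_s\,ds,\qquad g_s=\sum_{i<j}\chi(x_{ij})\,G^{(s)}_{N-2}.
\]
Here $G^{(s)}_{N-2}$ depends on the other particles and is built with $b(s+\cdot)$, and $G_0^{(s)}=1$. All these functions are uniformly bounded. The same formula for $G^{(s)}_{N-2}$, together with (\ref{tv}), gives $|g_s(x)-g_s(0)|\le C\min(1,|x|^{\gamma/2})$.

The function $\tilde g_s=g_s(s^{1/\gamma}\cdot)-g_s(0)$ therefore has norm at most $C\min(1,s^{1/2})$. Define
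\[
Z=\int_0^\infty b(s)\,(\Pi\tilde g_s)(s^{-1/\gamma}\cdot)\,ds\in V_N .
\]
By (\ref{gap}), the integrand has norm at most $Cb(s)\max(1,s^{-3/4})$, so $Z$ is bounded uniformly in $n$.

Let $|x|\le1$ and $\eta\le1/4$. For $s\ge|x|^\gamma$, (\ref{scale}) and (\ref{expn}) show that $P_sg_s(x)-P_sg_s(0)$ differs from $(\Pi\tilde g_s)(s^{-1/\gamma}x)$ by at most $Cs^{1/2}(|x|^\gamma/s)^{1+\eta}$. For $s<|x|^\gamma$, these two quantities are bounded by $C|x|^{\gamma/2}$ and $Cs^{1/2}(|x|^\gamma/s)^{5/4}$, and each contributes $O(|x|^{3\gamma/2})$ to the integral. Integrating and applying ${\cal S}$, we obtain, uniformly in $n$,
\begin{equation}
S_N(\rr)={\cal S}Z(\rr)+O(r^{\gamma(1+\eta)}). \label{SN}
\end{equation}

Along a subsequence $Z$ converges to an element of $V_N^0$, so ${\cal S}Z\to a_Nh^0$ for some number $a_N$. Passing to the limit in (\ref{SN}) gives $S_N^0=a_Nh^0+o(r^{\gamma_0})$. For the coalescing process, as in \cite{GV}, (\ref{wick}) reduces to
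\[
S_N^0(\rr)=(N-1)!!\;\E_\rr\Big[2\int_0^\infty b(s)\,[\chi(0)-\chi(\rr_s)]\,ds\Big]^{N/2}.
\]
The integrand is nonnegative. Dropping the times $s<t_0/2$ gives $S_N^0\ge P^0_{t_0/2}g$ with a bounded, nonzero, nonnegative $g\in{\cal E}_2$. The left eigenvector $\ell^0$ is strictly positive, so (\ref{expn}) at the threshold gives $a_N>0$.

Thus ${\cal S}Z$ is positive on the unit sphere for large $n$. It is homogeneous of degree $\zeta_N$, and $\zeta_N\to\gamma_0$. Hence (\ref{SN}) implies (\ref{main1}), and the proof is complete.

\paragraph{Consequences.}
The recursion (\ref{rec}) gives
\[
\lambda_3=\frac32,\quad\lambda_4=\frac{1+\sqrt7}2,\quad\lambda_5=\frac{5(\sqrt7-1)}4,\quad\lambda_6=\frac{1+\sqrt{151-105\sqrt7/2}}2 ,
\]
so that $\lambda_4\approx1.823$ and $\lambda_6\approx2.239$. In the notation $S_N\propto r^{N(1-\varepsilon)+\Delta_N}$ used in renormalization group work, the leading anomalous exponent is
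\begin{equation}
\Delta_N=-(N-2)(1-\varepsilon)+(\lambda_N-1)D+o(D).
\end{equation}
For isotropic flows $D$ is given by (\ref{Diso}).

Ratios of exponent differences contain no parameters at all. For example, at every threshold point,
\[
\frac{\zeta_6-\zeta_2}{\zeta_4-\zeta_2}\to\frac{\lambda_6-1}{\lambda_4-1}\approx1.506 .
\]
The proof also shows that, up to normalization, all the amplitudes $A_N(\hat\rr)$ tend to the same angular function $h^0(\hat\rr)$.

By (\ref{lam}), $\lambda_{N+1}-\lambda_N=\int q^{N-1}\varrho(dq)$. The measure $\varrho$ charges the open interval, since $\int q(1-q)\varrho(dq)=2-\lambda_4>0$. So $\lambda_N$ is strictly increasing and strictly concave. It is also unbounded. If it had a finite limit $\lambda_\infty$, the measure $\varrho(dq)/q(1-q)$ would have mass $2\lambda_\infty$. Dominated convergence in (\ref{self}) would then give $\lambda_\infty(\lambda_\infty-1)=\lambda_\infty^2$, which is impossible.

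\section*{Conclusions}

We have proved anomalous power laws for the even structure functions of the anisotropic compressible Kraichnan model near the coalescence threshold, at finite $\varepsilon$, and have found their exponents to first order in the distance $D$ from it.

All moments of the scalar are finite, so H\"older's inequality requires $\zeta_N\ge\zeta_2=2-2\varepsilon$. The exponents tend to this bound as $D\to0$. The enhancement of anomalous scaling by compressibility, seen in \cite{J2} at third order and to order $\varepsilon$, thus ends in the strongest possible anomaly at every even order. In contrast with the $\varepsilon$ expansion, the approach to this limit is universal: the flow enters the differences $\zeta_N-\zeta_2$ only through $D$.

The result concerns a neighborhood of the threshold, which requires $\varepsilon>1/2$. The size of the neighborhood and the remainder $o(D)$ are not estimated uniformly in $N$. We have not treated the undamped stationary state with $m>0$, or the odd structure functions produced by a mean gradient.

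\end{document}
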